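# How Weak a Coupling Can Be Learned from a Finite Time Series?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many noise-free data are needed to decide which of two weakly coupled chaotic systems is the driver. The systems are unknown, $s$ times differentiable maps with uniformly hyperbolic attractors. We give a rule which works with two scalar series of length $N$, and prove that it finds the driver once the coupling exceeds $N^{-1/2-s/D_{\rm eff}}$ by a power of $\log N$. Here $D_{\rm eff}$ is an explicit effective dimension of the response; the dimension of the driver does not enter. If the response is at least two-dimensional on all scales, e.g. if it has two positive Lyapunov exponents, we prove that no method can improve on this by more than logarithmic factors. For thinner attractors we obtain a weaker impossibility bound. We also prove that, in a whole power-law range of couplings where the new rule succeeds, the asymmetry of the interdependence $H$ tends to a limit which does not depend on the direction.

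## 1 Introduction

Inferring the direction of a coupling from simultaneous recordings is an old problem of nonlinear time series analysis. Let $\bf X$ and $\bf Y$ be two systems with states $x\in\mathbb R^d$ and $y\in\mathbb R^r$, and let $\bf X$ drive $\bf Y$ with strength $C\ge0$:
$$x_{n+1}=f(x_n),\qquad y_{n+1}=g(y_n)+C\,u(x_n,y_n).\tag{1}$$
The observer has $N$ measurements of each system, but knows neither the equations nor the direction.

Most methods ask whether neighbors in one reconstructed state space correspond to neighbors in the other [1–3]. Quian Quiroga, Arnhold and Grassberger [4] examined two such interdependences, $S$ and $H$, in numerical experiments. They concluded that ideal data can reveal the driver, but that for finite data the asymmetry mainly reflects the effective dimensions of the two systems.

Later proposals include rank statistics [5,6], convergent cross mapping [7], comparisons of dimensions [8] and predictability improvement [9]. Their sensitivity to weak couplings and short records has been assessed by simulation (see also [10]). The rigorous results [11,12] concern maps between the complete reconstructed attractors. To our knowledge, it is not known how long a record must be, nor whether the difficulty found in [4] belongs to the particular measures or to the problem itself.

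Here we answer both questions for weakly coupled hyperbolic systems. Up to logarithms, couplings down to
$$C_*(N)=N^{-1/2-s/D_{\rm eff}}\tag{2}$$
can be detected together with their direction. Under a condition on the dimension of the response, smaller ones cannot. Thus the effective dimension sets the amount of data needed, but it need not bias the answer.

Several ingredients are borrowed. Forecast errors of order $N^{-s/D}$ go back to Farmer and Sidorowich [13]. A further gain of $N^{-1/2}$ by averaging residuals is familiar from Bakhvalov's theory of random quadrature [14]. Our statistic is a relative of the residual covariance test of Shah and Peters [15], and $D_{\rm eff}$ is a fixed-mass dimension in the sense of [16].

Sec. 2 collects the properties of the dynamics which we need. The rule and the results are stated in Sec. 3 and proved in Sec. 4. Sec. 5 discusses their scope.

## 2 Weak Coupling with Known Dynamics

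Let $f,g,u$ be of class $\mathcal C^s$, with integer $s\ge3$. We assume that $f$ and $g$ are diffeomorphisms onto their images, with mixing, uniformly hyperbolic attractors $\Lambda_X,\Lambda_Y$ which are not single points. Their natural (SRB) measures are $\mu_X$ and $\mu$, and $\langle\cdot\rangle$ is the average over $\mu$. The initial state has a bounded density, supported close to $\Lambda_X\times\Lambda_Y$. The letters $K$, $c$ and $\theta<1$ denote positive constants, independent of $N$ and $C$, which may change from line to line.

We use the following standard facts [17,18]. They hold, with uniform constants, for all maps $F,F'$ in a small $\mathcal C^2$ neighborhood of $f$, of $g$, or of $f\times g$. The attractors of all maps in such a neighborhood are coded by the same Markov shift, and we write $\nu_F$ for the natural measure on symbol sequences.

**(a)** Orbits of $F$ and $F'$ with the same symbols stay within $K\|F-F'\|_{\mathcal C^0}$ of each other. The symbols at times $n-\ell,\dots,n+\ell$ fix the state at time $n$ within $K\theta^\ell$.

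**(b)** Up to a factor $K$, the probability of a word is the inverse of the unstable Jacobian along it. Since corresponding unstable spaces differ by at most $K\|F-F'\|_{\mathcal C^1}$, words $w$ of length $\ell$ obey
$$\nu_F(w)\le K\exp\big(K\ell\|F-F'\|_{\mathcal C^1}\big)\,\nu_{F'}(w).\tag{3}$$

**(c)** Two words separated by a gap $\ell$ are independent up to a factor $1+O(\theta^\ell)$.

**(d)** The conditional measures on local unstable manifolds (plaques) have densities bounded above and below.

**(e)** An orbit started near the attractor approaches an orbit on it like $K\theta^n$, and inherits its symbols. The initial distribution is at most $K$ times a mixture of uniform distributions on discs tangent to the unstable cones. On each disc, the law of the future symbols is at most $K\nu_F$ (the volume lemma), and the symbols at times $0,\dots,n+\ell$ fix the state at time $n$ within $K\theta^\ell$.

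Let $B(y,b)$ be the closed ball of radius $b$. We fix $p\in[1,2]$ such that
$$\mu(B(y,tb))\le Kt^p\,\mu(B(y,b))\tag{4}$$
for all $y$, all $t\le1$ and all bounded $b$. If $g$ has $d_u$ positive Lyapunov exponents, then $p=\min(d_u,2)$ is always allowed. Indeed, for small $b$ and $t\le1/2$, a plaque which meets $B(y,tb)$ does so in a volume at most $K(tb)^{d_u}$, while it meets $B(y,b)$ in a volume at least $cb^{d_u}$. Eq. (4) then follows from (d).

The typical neighbor distance among $N$ points is
$$\rho_N(y)=\min\{b:\ \mu(B(y,b))\ge1/N\}.$$
It is 1-Lipschitz in $y$. For $t<1$ and $1\le M\le N$, eq. (4) gives
$$\mu\big(B(y,t\rho_N(y))\big)\le Kt^p/N,\qquad \rho_{N/M}\le KM\rho_N,\qquad \rho_N\ge c/N.\tag{5}$$
For $a>0$ we also have
$$\mu\{\rho_N\le KN^{-1/r}\}\ge\tfrac12,\qquad \rho_N(y)^{-a}\le2^aN\langle\rho_N^{-a}\rangle.\tag{6}$$
The first inequality follows by covering $\Lambda_Y$ with at most $N/2$ equal cubes. The second holds because $\rho_N\le2\rho_N(y)$ on $B(y,\rho_N(y))$.

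**Lemma.** *For all $j\ge1$, $N\ge1$ and small $\delta$,*
$$\mu\{y:\ |g^jy-y|\le\delta\rho_N(y)\}\le K\delta/N.$$
*In particular $\mu\{|g^jy-y|\le\delta\}\le K\delta$. The same holds for $f$.*

*Proof.* By the Anosov closing lemma [18], such a $y$ follows a point $z=g^jz$ for $j$ steps within a distance $b=K\delta\rho_N(z)$. Let $J(z)$ be the unstable Jacobian of $g^j$ at $z$. On any plaque, the points which follow $z$ in this way have volume at most $Kb^{d_u}/J(z)$. If there are any, the plaque meets $B(z,2b)$ in a volume at least $cb^{d_u}$. By (d) and eq. (5), their measure is at most
$$K\mu(B(z,2b))/J(z)\le K\delta/(NJ(z)).$$
Finally, $\sum_z1/J(z)\le K$ by (b). ∎

## 3 Weak Coupling in Finite Records

Each system is observed through a $\mathcal C^s$ function, scalar or vector valued. Let $X_n,Y_n$ be the delay vectors of $m$ consecutive measurements. For $C=0$ we write $X_n=\Phi_X(x_n)$ and $Y_n=\Phi(y_n)$. We assume that $m-1$ measurements already embed a neighborhood of each uncoupled attractor, as is generic for large $m$ [19].

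Then there is a $\mathcal C^s$ function $G$, namely the last measurement minus its exact forecast from the others, which vanishes on the delay vectors of the free response. We take it compactly supported. Expanding in $C$ defines a Lipschitz function $e$ by
$$G(Y_n)=C\,e(x_n,y_n)+O(C^2).\tag{7}$$
We call the coupling *visible* if, for each $y\in\Lambda_Y$, the function $e(\cdot,y)$ is not constant on $\Lambda_X$. If the full state is recorded, or if the response is a scalar recursion of Hénon form, one can take $e=u$. Any additive driving $u(x)$ which varies on $\Lambda_X$ is then visible.

Our results involve the quantities
$$C_p(N)=\big(N\langle\rho_N^{-ps}\rangle\big)^{-1/p},\qquad C_*(N)=C_2(N).\tag{8}$$
Defining $D_{\rm eff}$ by $\langle\rho_N^{-2s}\rangle=N^{2s/D_{\rm eff}}$ gives eq. (2). If $\mu(B(y,b))\asymp b^D$ on $\Lambda_Y$, then $D_{\rm eff}\to D$ and we may take $p=\min(D,2)$. More generally, the multifractal formalism [16] identifies the limit with the Rényi dimension $D_q$ for which $(q-1)D_q=2s$. We shall not use this identification.

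### 3.1 The Rule

The idea is to forecast one series from its own past, and to correlate the *signed* errors with the other series. Only regions where the data are dense enough for accurate forecasts are used.

The rule runs through stages $n=n_0,2n_0,4n_0,\dots$ as long as the record suffices. At stage $n$, put $\ell=\lceil\log^3n\rceil$ and $M=\lceil\log^4n\rceil$. Take the delay vectors at times $\ell,2\ell,\dots,3n\ell$ and relabel them $(X_j,Y_j)$, $j=1,\dots,3n$. Add to each coordinate an independent dither, uniform in $[0,\exp(-\log^2n)]$. Let $\hat\rho(v)$ be the distance from a vector $v$ to its $M$-th nearest neighbor among $Y_1,\dots,Y_n$.

Next choose five ingredients, each from the first $n$ entries of a fixed list:

* A class $\mathcal G$ of real functions on delay space. Each class consists of all functions whose $\mathcal C^{s'}$ norm is at most some integer, and whose gradient is within some rational distance of $\nabla G_0$. The list contains all nonempty classes of this form, with $s'\ge1$ any integer and $G_0$ taken from a countable $\mathcal C^1$-dense set of compactly supported functions.
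* Two tent functions $\varphi,\zeta$ of the form $(t-|v-v_0|)_+$, with rational $v_0$ and rational $t\le1$.
* Two numbers $\beta,\epsilon\in\{2^{-1},2^{-2},\dots\}$.

Select, measurably, a function $\hat G\in\mathcal G$ which minimizes $\max_{j\le n}|\hat G(Y_j)|$ to within $2^{-n}$. With $[\cdot]$ denoting clipping to $[-1,1]$, put
$$w(v)=\zeta(v)\big(1-\hat\rho(v)/\beta\big)_+,\qquad a(v)=w(v)\,[\hat G(v)/\epsilon],$$
$$T=\frac{\sum_{j=n+1}^{2n}a(Y_j)\,\big(\varphi(X_j)-\varphi(X_{j+n})\big)}{\big(1+\sum_{j=n+1}^{2n}a(Y_j)^2\big)^{1/2}}.\tag{9}$$
If $T>\log n$ for one of the $n^5$ choices, stop and report that $\bf X$ drives $\bf Y$. Otherwise do the same with the two series exchanged, and then pass to the next stage. If the record ends without a report, report no coupling.

The rule uses no knowledge of $C$, $s$, the maps or their dimensions, apart from the choice of $m$ and $n_0$.

### 3.2 Results

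**Theorem.** *Assume $p(s-1)>r$, and put $A=7s+4$.*

*(i) Let the coupling be visible. For every $\alpha>0$ and every sufficiently large $n_0$, there is a $C_0>0$ such that the following holds for all $N\ge3$. If $C=0$, the rule reports no coupling with probability at least $1-\alpha$. If*
$$C_*(N)(\log N)^A\le C\le C_0,$$
*it reports that $\bf X$ drives $\bf Y$ with probability at least $1-\alpha$. The same $n_0$ and $C_0$ serve for all maps in a $\mathcal C^s$ neighborhood of $(f,g)$, each with its own $C_*$.*

*(ii) For every large $N$ there is a random response map $\tilde g$ with the following properties. It obeys $\|\tilde g-g\|_{\mathcal C^s}\le K(\log N)^{-2}$, and its own $C_*(N)$ is at most $K$ times that of $g$. The laws of the trajectory $(x_n,y_n)_{n\le N}$ with coupling $C$ and with coupling $0$, averaged over $\tilde g$, have a total variation distance which tends to zero as $N\to\infty$, uniformly for*
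$$C\le C_p(N)(\log N)^{-A}.$$

By (ii), every method fails for some maps arbitrarily close to $g$, even if it sees the complete states. By (i), our rule succeeds on these same maps above $C_*$. **For $p=2$, the threshold is therefore $C_*(N)$ up to logarithmic factors.** This includes all responses with two or more positive Lyapunov exponents.

Part (ii) also limits the detection of the direction. Suppose both systems satisfy its hypotheses, and randomize $f$ and $g$ independently. Below the two bounds, both directions give nearly the same law as no coupling, so no method does better than guessing.

For comparison, recall the interdependence of [3,4],
$$H({\bf X}|{\bf Y})=\frac1N\sum_n\log\frac{R_n({\bf X})}{R_n^{(k)}({\bf X}|{\bf Y})}.$$
Here $R_n({\bf X})$ is the mean squared distance from $X_n$ to all other $X_i$. In $R_n^{(k)}({\bf X}|{\bf Y})$, the mean is restricted to the times $i$ of the $k$ nearest neighbors of $Y_n$. Let $V_0,\dots,V_k$ be independent delay vectors of the free system $\bf X$, and put
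$$R(v)=\mathbb E|v-V_1|^2,\qquad h_X=\mathbb E\log\frac{R(V_0)}{k^{-1}\sum_{j=1}^k|V_0-V_j|^2}.$$
Define $h_Y$ in the same way.

**Proposition.** *Fix $k$ and $\gamma>0$. For stationary records with $C\le N^{-1-\gamma}$, we have $H({\bf X}|{\bf Y})\to h_X$ and $H({\bf Y}|{\bf X})\to h_Y$ in probability as $N\to\infty$.*

That such measures are biased is known [4,5]. The proposition shows that, in this range, the limit consists of the bias alone. If $h_X\ne h_Y$, the asymmetry has the same sign whichever system drives. Since $C_*\le KN^{-1/2-s/r}$ and $2s>r$, there is a power-law range of couplings in which this happens while our rule is correct.

## 4 Proofs

### 4.1 Detection above the Threshold

*Reduction to independent samples.* In an *ideal* sample, the pairs $(x_j,y_j)$ are independent with law $\mu_X\times\mu$, and $X_j,Y_j$ are the dithered delay vectors of the coupled orbit with the same symbols. The coupling does not affect the driver. Apart from the dither, (a) and eq. (7) therefore give
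$$X_j=\Phi_X(x_j),\qquad|Y_j-\Phi(y_j)|\le KC,\qquad G(Y_j)=Ce(x_j,y_j)+O(C^2).\tag{10}$$
If $Cn\ell\le1$, every event concerning the sample of stage $n$ obeys
$${\rm Prob}\le K\,{\rm Prob}_{\rm ideal}+K/n.\tag{11}$$

To see this, replace each undithered pair by a representative of the word in the window of radius $\ell/3$ around its time. By (a) and (e), and because of the dither, this changes the law of the sample by at most $Kn\theta^{\ell/3}\exp(\log^2n)$ in total variation. The same is true for the ideal sample. By (e), eq. (3) and (c), the joint law of the words is at most
$$K\exp(KCn\ell)(1+K\theta^{\ell/4})^{3n}\le K$$
times that of independent uncoupled words. This proves eq. (11).

*False reports.* Take an ideal sample with $C=0$, and condition on the $Y_j$. The terms in the numerator of eq. (9) are independent, centered, and bounded by $|a(Y_j)|$. Hoeffding's inequality gives ${\rm Prob}(T>t)\le\exp(-t^2/2)$, and likewise for the exchanged statistic.

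For $C>0$, the exchanged statistic depends on the $Y_j$ only through the 1-Lipschitz function $\varphi$. By eq. (10) it changes by at most $KC\sqrt n$, which is less than 1 if $Cn\ell\le1$ and $n$ is large. A false report at such a stage thus has probability at most
$$Kn^5\exp\big(-(\log n-1)^2/2\big)+K/n.$$
For large $n_0$, the sum over these stages is below $\alpha/2$. This settles the case $C=0$.

*The decisive stage.* For $C>0$, let $n$ be the first stage with
$$C\ge C_*(n)(\log n)^{4s+2}.\tag{12}$$
Eqs. (5) and (6) give $cn^{-1/2-s}\le C_*(n)\le Kn^{-1/2-s/r}$. As $C\to0$, it follows that $n\to\infty$, that the dither is $o(C^2)$, and that $Cn\ell\to0$. The last statement uses $2s>r$ and the failure of eq. (12) at $n/2$.

The record contains a stage $n'\asymp N/\log^3N$, and eq. (5) gives $C_*(n')\le K(\log N)^{3s+3/2}C_*(N)$. Hence $n\le n'$ under the hypothesis of (i), if $C_0$ is small. By eq. (11), it remains to find ingredients for which an ideal sample gives $T>\log n$ with probability tending to one.

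Put $\rho=\rho_{n/M}$ and $U_b=\{y\in\Lambda_Y:\rho(y)\le b\}$. Let $b$ be a power of two which maximizes $b^{-2s}\mu(U_b)$, and let $P=\mu(U_b)$. Then
$$\mu(U_{2^ib})\le4^{si}P\quad(i\ge0),\qquad nP\ge cM,\qquad b\le K(M/n)^{1/r}.\tag{13}$$
The first inequality expresses maximality. The second follows because $U_{2b}$ contains $B(y,\rho(y))\cap\Lambda_Y$ for every $y\in U_b$. The third follows from eq. (6).

Since $\rho$ ranges over $O(\log n)$ dyadic scales, $\langle\rho^{-2s}\rangle\le Kb^{-2s}P\log n$. Together with $\rho\le KM\rho_n$ and eq. (12), this gives
$$Cb^{-s}\sqrt{nP}\ge c(\log n)^{3/2}.\tag{14}$$
On the other hand, the failure of eq. (12) at $n/2$ and eq. (6) give $C\le K(\min\rho)^s(\log n)^{4s+2}$. As $\min\rho\le b$, we conclude that $C=o(\min\rho)$.

*The tents.* Given $y_0\in\Lambda_Y$, choose a component of $G$ for which $e(\cdot,y_0)$ is not constant. Place a narrow tent $\varphi$ where this function exceeds its mean. Then
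$$\Gamma(y)={\rm Cov}_{\mu_X}\big(e(\cdot,y),\,\varphi\circ\Phi_X\big)$$
is positive near $y_0$. By compactness, there are finitely many choices of component, $\varphi$ and $\zeta$ such that $\Gamma\ge c$ wherever $\zeta\circ\Phi>0$, and such that the functions $\zeta\circ\Phi$ sum to at least $c$ on $\Lambda_Y$. We take one of them with $\int_{U_b}\zeta\circ\Phi\,d\mu\ge cP$. From now on $G$ and $e$ denote the chosen component.

*The weight.* By eq. (5), the balls around $y$ with radii $c\rho(y)$ and $K\rho(y)$ have masses at most $M/2n$ and at least $2M/n$, respectively. Apply Chernoff's bound on a net of mesh $n^{-2}$. Since $\Phi$ is bi-Lipschitz and $C=o(\min\rho)$, we obtain, with probability tending to one,
$$c\rho(y)\le\hat\rho(\Phi(y))\le K\rho(y)\qquad\text{for all }y\in\Lambda_Y.$$
We can thus choose $\beta\asymp b$ so that $w\ge\zeta/2$ on $\Phi(U_b)$. Moreover, there is a set $U=U_{b'}$ with $b\le b'\le Kb$ such that $w$ vanishes within $KC$ of $\Phi(y)$ whenever $y\notin U$. We have $\mu(U)\le KP$, and $w$ has Lipschitz constant at most $K/b$.

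*The fit.* Let $\kappa$ be a small constant, to be fixed last. Take a class $\mathcal G$ with $s'=s$ which contains $G$, whose norm bound does not depend on $\kappa$, and which ensures $|\nabla(\hat G-G)|\le\kappa$. Only finitely many classes and tents are involved, so they are available at all large stages.

We claim that, with probability tending to one, $|\hat G\circ\Phi|\le K(b^s+C)$ on $U$ outside an exceptional set of measure at most $\kappa P$.

A maximal family of disjoint balls of radius $b'$ centered in $U$ has at most $KnP/M$ members. This is because each has mass at least $M/n$ and meets $\Lambda_Y$ inside $U_{2b'}$. The doubled balls cover $U$. On each of them we use Taylor polynomials of degree $s-1$, with coefficients rounded to multiples of $b^s$. This gives a fixed family of at most $\exp(KnP\log n/M)$ functions, one of which approximates $\hat G\circ\Phi$ on $U$ within $Kb^s$.

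Since $G$ competes in the fit, $|\hat G(\Phi(y_j))|\le KC$ for $j\le n$. The approximant is therefore bounded by $K(b^s+C)$ at all these points in $U$. A fixed function which violates this bound on a set of measure $\kappa P$ satisfies it at all these points with probability at most $\exp(-\kappa nP)$. A union bound proves the claim.

*The signal.* Choose $\epsilon\asymp b^s+C$ so large that no clipping occurs at $\Phi(y_j)$ or $Y_j$ when $y_j\in U$ is not exceptional. For such $j>n$, eq. (10) and $|\nabla(\hat G-G)|\le\kappa$ give
$$a(Y_j)-a(\Phi(y_j))=\frac C\epsilon\Big(w(\Phi(y_j))\,e(x_j,y_j)+O(\kappa+C+\epsilon/b)\Big),$$
where $\epsilon/b\to0$. For exceptional $y_j$ the difference is $O(C/\epsilon)$, and outside $U$ both terms vanish.

Condition on the first $n$ pairs. Then $a(\Phi(y_j))$ is independent of $X_j$ and $X_{j+n}$, and contributes nothing to the mean of the numerator in eq. (9). Each term of the numerator therefore has mean
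$$\frac C\epsilon\Big(\int(w\circ\Phi)\,\Gamma\,d\mu+O(\kappa P)+o(P)\Big)\ge\frac{cCP}\epsilon,$$
once $\kappa$ is small. The terms are independent and have variance at most $KP$. With probability tending to one, at most $KnP$ of the $a(Y_j)$ are nonzero. Chebyshev's inequality and eqs. (13), (14) now give, again with probability tending to one,
$$T\ge c\,\frac C\epsilon\sqrt{nP}\ge c\min\{1,Cb^{-s}\}\sqrt{nP}\ge c(\log n)^{3/2}>\log n.$$

We have used eq. (4) only with $p=1$, where it holds uniformly for nearby maps. Under small $\mathcal C^s$ changes of the maps, $G$ can be chosen to vary continuously in $\mathcal C^1$ with bounded $\mathcal C^s$ norm, and $e$ varies continuously in the supremum norm. All constants are therefore locally uniform. This proves (i). ∎

### 4.2 No Detection below the Threshold

The idea is that a small change of $g$ can imitate the coupling term at all $N$ visited points. We hide this change inside a random error of $g$.

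Now put $L=\log N$, $\ell=\lceil L^2\rceil$, $\rho=\rho_N$, and
$$Q=\langle\rho^{-ps}\rangle,\qquad\eta=Q^{-1/p},\qquad\tau(y)=L^{-3}\min\{\rho(y),\eta^{1/s}\}.$$
Eqs. (5) and (6) give $cN^{-s}\le\eta\le KN^{-s/r}$. By Jensen's inequality and $p(s-1)>r$,
$$N\eta^p\langle\rho^{-p}\rangle\le NQ^{1/s-1}\le KN^{-c}.\tag{15}$$
With eq. (6), this implies $\eta\le N^{-c}\tau(y)$ for all $y$ and large $N$.

*The random map.* Let $\chi_b:\mathbb R^r\to\mathbb R^r$ be independent stationary Gaussian fields whose Cameron–Martin space is the $L^2$ Sobolev space of order $s+r+1$. Put $\tilde g=g+\xi$, where
$$\xi(y)=L^{-4}\sum_b b^s\chi_b(y/b)$$
and $b$ runs over the $O(L)$ powers of two in $[N^{-2},\eta^{1/s}]$.

Apply the Gaussian tail bound for suprema on unit cubes, followed by a union bound. With probability tending to one, all derivatives of the $\chi_b$ up to order $s$ are at most $L$ on $B(0,N^3)$. Near $\Lambda_Y$ we then have
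$$\|\xi\|_{\mathcal C^s}\le KL^{-2},\qquad\|\xi\|_{\mathcal C^0}\le\eta.$$
We call such $\xi$ admissible. The map in the theorem is obtained by conditioning on admissibility, which changes all laws by $o(1)$.

For admissible $\xi$, eq. (3) shows that words of length $O(\ell)$ have comparable probabilities under $g$ and $\tilde g$. By (a), corresponding points differ by at most $K\eta$. The neighbor distance for $\tilde g$ is thus at most $\rho_{N/K}+K\eta\le K\rho$, and averages of $\rho^{-2s}$ over the two natural measures are comparable. This proves the statement about $C_*$.

Together with (c) and (e), the same facts give a bound which we use repeatedly. Let $C=0$, let $\xi$ be admissible, and let the times $i_0,\dots,i_j>\ell$ be pairwise more than $3\ell$ apart. Then for $\Psi\ge0$,
$$\mathbb E\,\Psi(y_{i_0},\dots,y_{i_j})\le K^{j+1}\int\Psi^+\,d\mu^{\otimes(j+1)},\tag{16}$$
where $\Psi^+$ is the supremum of $\Psi$ over displacements of each argument by at most $K\eta$.

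*Comparing the two laws.* In this step $\xi$ is the unconditioned Gaussian field. Extend $g$ and $u$ to bounded functions on the whole space, and fix the initial state and the orbit of the driver. Put $u_n=u(x_n,y_n)$. Let $I_n$ be the least Cameron–Martin norm, with respect to $\xi$, of a function taking the values $u_i$ at $y_i$ for all $i<n$. The sequence $I_n$ is nondecreasing, and $I_{n+1}$ depends only on $y_0,\dots,y_n$.

Observing $y_{n+1}$ reveals $\xi(y_n)=y_{n+1}-g(y_n)-Cu_n$. Given the past, $y_{n+1}$ is therefore Gaussian. Its covariance does not depend on $C$, and it is nondegenerate because the $y_i$ are almost surely distinct. The coupling shifts its mean by $C(u_n-\hat u_n)$, where $\hat u_n$ is the Gaussian regression of $u_0,\dots,u_{n-1}$ evaluated at $y_n$. By the Cholesky factorization of the covariance matrix, the squared standardized shift equals $C^2(I_{n+1}^2-I_n^2)$.

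Let $\mathbb P_C$ and $\mathbb P_0$ be the laws of the trajectory. Let $\mathbb P'$ use the transitions of $\mathbb P_C$ while $CI_{n+1}\le1/L$, and those of $\mathbb P_0$ afterwards. The relative entropy of $\mathbb P_0$ with respect to $\mathbb P'$ is at most $1/(2L^2)$. By Pinsker's inequality their distance is at most $1/(2L)$. Since $\mathbb P'$ and $\mathbb P_C$ agree on the event $CI_N\le1/L$,
$$\|\mathbb P_C-\mathbb P_0\|_{\rm TV}\le1/L+\mathbb P_0(CI_N>1/L).\tag{17}$$
This inequality persists after averaging over the initial state. It remains to bound $I_N$ for $C=0$ and admissible $\xi$.

*An interpolant.* Let $b_n$ be the power of two in $(\tau(y_n)/2,\tau(y_n)]$. Let $\mathcal N_n$ be the set of times $i\ne n$ with $|y_i-y_n|<b_n$. Take a smooth function $\psi$, supported in $|y|<1/2$, with $\psi(0)=1$. Define
$$v_n(y)=\psi\Big(\frac{y-y_n}{b_n}\Big)\prod_{i\in\mathcal N_n}\frac{(y-y_i)\cdot(y_n-y_i)}{|y_n-y_i|^2}.$$
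Then $v_n(y_i)=\delta_{ni}$, so $\sum_nu_nv_n$ takes the required values.

We assign its $n$-th term to the summand of $\xi$ with scale $b_n$. For the summand with scale $b$, the norm of a function $v$ is $L^4b^{-s}$ times the Sobolev norm of $v(b\,\cdot)$. In the variable $y/b_n$, the $i$-th linear factor and its gradient are at most $2b_n/|y_n-y_i|$ on the support of $v_n$. At most $1+|\mathcal N_n|$ terms of the same scale overlap at any point of this support.

Absorbing powers of $1+|\mathcal N_n|$ into $K^{|\mathcal N_n|}$, and using $p\le2$, we find
$$I_N\le KL^4\Big(\sum_nW_n^2\Big)^{1/2}\le KL^4\Big(\sum_nW_n^p\Big)^{1/p},\qquad W_n=b_n^{-s}\prod_{i\in\mathcal N_n}\frac{Kb_n}{|y_i-y_n|}.\tag{18}$$

*Excluding close returns.* Let $\Omega$ be the event that all $i\ne n$ obey $|y_i-y_n|\ge L\eta$, and also $|y_i-y_n|>4\tau(y_n)$ whenever $|i-n|\le3\ell$ or $\min(i,n)\le\ell$. Its probability tends to one. To check this, take $i<n$, and note that $\tau$ is $L^{-3}$-Lipschitz, so that $\tau(y_i)\asymp\tau(y_n)$ for a violating pair.

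* If $\ell<i<n\le i+3\ell$, the lemma, transferred by (a), (b) and (e), bounds the probability of a violation by $KL^{-3}/N$. There are $O(N\ell)$ such pairs.
* If $i\le\ell$ and $n>i+3\ell$, we condition on a disc in (e). Then $y_i$ is fixed, within $K\theta^\ell$, by the symbols up to time $i+\ell$. Facts (a)–(c) and eq. (5) give the same bound, again for $O(N\ell)$ pairs.
* If $i\le\ell$ and $n\le i+3\ell$, a violating pair has distance at most $KN^{-1/r}$. Iterate both points $\lfloor c'L\rfloor$ times, with $c'$ small. They are then within $N^{-c}$ of each other and of the orbit on the attractor. The lemma bounds the probability by $KN^{-c}$, and there are $O(\ell^2)$ such pairs.
* For the remaining pairs, eqs. (16), (5) and (15) give a total probability of at most $KNL^p\eta^p\langle\rho^{-p}\rangle\to0$.

*Bounding the interpolant.* On $\Omega$, the set $\mathcal N_n$ is empty for $n\le\ell$. For these $n$, eq. (6) gives $W_n^p\le KL^{3ps}NQ$.

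For $n>\ell$, the times in $\{n\}\cup\mathcal N_n$ exceed $\ell$ and are pairwise more than $3\ell$ apart. We can therefore sum eq. (16) over all possible sets $\mathcal N_n$ of size $j$, of which there are at most $N^j/j!$. Each member contributes a factor
$$K\int_{L\eta/2\le|y'-y|\le2\tau(y)}\Big(\frac{\tau(y)}{|y'-y|}\Big)^pd\mu(y')\le\frac{K}{NL^2}.$$
Here we used that each of the $O(L)$ dyadic shells gives at most $KL^{-3p}/N$, by eq. (5). Consequently
$$\mathbb E\,[W_n^p\,1_\Omega]\le K\langle\tau^{-ps}\rangle\sum_j\frac{(K/L^2)^j}{j!}\le KL^{3ps}Q.$$

By Markov's inequality, $\sum_nW_n^p\le L^{3ps+3}NQ$ with probability tending to one. Eq. (18) then gives $I_N\le KL^{3s+7}/C_p(N)$. Since $A\ge3s+9$, the right side of eq. (17) tends to zero. This proves (ii). ∎

### 4.3 The Interdependence H

Keep $L$ and $\ell$ as in Sec. 4.2. We may assume $\gamma\le1$, and we now put $\eta=KN^{-1-\gamma}$. Apply (a) and eq. (3) to the symbols at times $-N,\dots,2N$. The record then arises by moving each vector of an uncoupled record by at most $\eta$, and the law of this uncoupled record is at most $K$ times the natural one.

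It is thus enough to treat independent records under arbitrary displacements of size $\eta$. This problem is symmetric in the two systems, so we consider only $H({\bf X}|{\bf Y})$.

*Most neighborhoods do not change.* Let $b_n$ now be the distance from $Y_n$ to its $(k+1)$-th neighbor before the displacement, rounded up to a power of two. A set of diameter $b/2$ contains at most $k+1$ vectors with $b_n=b$. We call this the packing bound. We discard the following indices $n$, in order.

1. Those with $b_n>N^{-1/(2r)}$. By the packing bound, there are at most $K\sqrt N$.
2. Those with $b_n<N^{-1-\gamma/2}$. By the lemma, their expected fraction is at most $KN^{-\gamma/2}$. Only $O(L)$ scales remain, so each vector is among the first $k+1$ neighbors of at most $KL$ remaining ones.
3. Those with $\mu(B(y_n,K_1b_n))>L^4/N$, where $K_1$ is a large constant. At each scale $b$, these points are covered by $N/L^4$ balls of radius $2K_1b$. Their total number is therefore at most $KN/L^3$.
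4. Those for which $n$ and its $k+1$ neighbors are not pairwise more than $3\ell$ apart in time. By the lemma and item 2, their expected fraction is at most $KL\ell N^{-1/(2r)}$.
5. Those whose $k$-th and $(k+1)$-th neighbor distances differ by at most $4\eta$.

To count the last group, note that $|\Phi(y')-\Phi(y)|^2$ is uniformly convex along unstable plaques near $y$. By (d), a shell in delay space with radius at most $2b$ and width $K\eta$ therefore carries at most $K\sqrt{\eta/b}$ times the mass of $B(y,K_1b/2)$. Eq. (16), with $\xi=0$, bounds the expected fraction by
$$K\sum_bN^2(L^4/N)^2\sqrt{\eta/b}\le KL^9N^{-\gamma/4}.$$
With probability tending to one, the discarded fraction is thus below $L^{-2}$. All other vectors keep their $k$ neighbors under the displacement.

*The discarded terms are negligible.* Let $\delta_n$ be the original nearest neighbor distance of $Y_n$. After the displacement, the nearest neighbor is some $i$ with $|Y_i-Y_n|\le\delta_n+4\eta$. The expected number of such pairs $(n,i)$ is at most $KNL$. This follows from the lemma when $\delta_n\le4\eta$, and otherwise from packing at each dyadic scale of $\delta_n$.

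These pairs are independent of the $X$ record. By the lemma, the probability that one of them has $|X_i-X_n|\le4\eta$ is at most $KNL\eta\to0$. By the ergodic theorem, $R_n({\bf X})-R(X_n)\to0$ uniformly in $n$, and $R$ is bounded away from zero. Every term of $H$ is therefore $O(L)$, and the discarded ones contribute $O(1/L)$.

*The remaining terms.* Fix the $Y$ record. The lemma gives ${\rm Prob}(|X_i-X_n|\le\delta)\le K\delta$ for all $i\ne n$. A distance above $4\eta$ changes by at most a factor two under the displacement. Cutting off the logarithm at a large constant thus causes an arbitrarily small mean error.

After this cutoff, each term is, up to $o(1)$, a fixed bounded continuous function of $k+1$ vectors at well separated times. By (a) and (c), its mean tends to the value for independent vectors. Two terms are asymptotically uncorrelated unless some of their times lie within $3\ell$ of each other, which happens for at most $KNL\ell$ pairs. Chebyshev's inequality, followed by removal of the cutoff, gives $H({\bf X}|{\bf Y})\to h_X$. ∎

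## 5 Conclusion

We have separated two effects of finite record length which appear together in [4]. The first is a bias of the particular measure: for weak enough coupling, the asymmetry of $H$ tends to a number fixed by the two free attractors. This effect can be avoided. The second is a limit on the information in the data, set by the smoothness and the effective dimension of the response. For $p=2$ we have located this limit up to logarithms.

For example, if $\mu(B(y,b))\asymp b^D$ with $D\ge2$, the necessary and sufficient length is
$$N\approx C^{-2D/(D+2s)}$$
up to logarithmic factors. For infinitely differentiable systems, part (i) applies with every large $s$. The same rule then needs fewer points than any power of $1/C$, whereas the proposition shows that $H$ is governed by its bias for all $N\le C^{-1+\delta}$, with any fixed $\delta>0$.

The results have clear limits. For $p<2$ the two bounds do not meet. If $\mu(B(y,b))\asymp b^D$ with $D<2$, they place the threshold between $N^{-(s+1)/D}$ and $N^{-1/2-s/D}$. The proofs require uniformly hyperbolic maps, so they do not cover the Hénon, Lorenz and Rössler examples of [4]. They also do not cover measurement noise, or couplings strong enough to synchronize. Finally, the rule was designed for the proof. We have not optimized its logarithmic factors or its computational cost, and we have not tested it numerically.

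## References

[1] N. F. Rulkov, M. M. Sushchik, L. S. Tsimring and H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).

[2] S. J. Schiff, P. So, T. Chang, R. E. Burke and T. Sauer, Phys. Rev. E **54**, 6708 (1996).

[3] J. Arnhold, P. Grassberger, K. Lehnertz and C. E. Elger, Physica D **134**, 419 (1999).

[4] R. Quian Quiroga, J. Arnhold and P. Grassberger, Phys. Rev. E **61**, 5142 (2000).

[5] D. Chicharro and R. G. Andrzejak, Phys. Rev. E **80**, 026217 (2009).

[6] T. Sauer and G. Sugihara, arXiv:2412.11252.

[7] G. Sugihara et al., Science **338**, 496 (2012).

[8] Z. Benkő et al., arXiv:1808.10806.

[9] U. Feldmann and J. Bhattacharya, Int. J. Bifurcation Chaos **14**, 505 (2004).

[10] D. A. Smirnov and R. G. Andrzejak, Phys. Rev. E **71**, 036207 (2005).

[11] B. Cummins, T. Gedeon and K. Spendlove, SIAM J. Appl. Dyn. Syst. **14**, 335 (2015).

[12] M. R. O'Shaughnessy, M. A. Davenport and C. J. Rozell, arXiv:2308.06855.

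[13] J. D. Farmer and J. J. Sidorowich, Phys. Rev. Lett. **59**, 845 (1987).

[14] N. S. Bakhvalov (1959), English translation in J. Complexity **31**, 502 (2015).

[15] R. D. Shah and J. Peters, Ann. Statist. **48**, 1514 (2020).

[16] R. Badii and A. Politi, J. Stat. Phys. **40**, 725 (1985); P. Grassberger, Phys. Lett. A **107**, 101 (1985).

[17] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470 (Springer, 1975); Ya. B. Pesin and Ya. G. Sinai, Ergodic Theory Dynam. Systems **2**, 417 (1982).

[18] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[19] F. Takens, in Lecture Notes in Math. 898 (Springer, 1981), p. 366.
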